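\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{The theorems of Serrin and Gidas--Ni--Nirenberg for degenerate fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{{\cal M}}
\newcommand{\D}{{\cal D}}
\newcommand{\K}{{\cal K}}
\newcommand{\HH}{{\cal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We prove Serrin's symmetry theorem in ${\cal C}^1$ domains for rotation invariant fully nonlinear operators, with no differentiability, no convexity and no restriction on the dimension or on the ellipticity ratio. When the source is positive, the operator may also be singular or degenerate in the gradient, and for these operators we obtain the Gidas--Ni--Nirenberg theorem as well.
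\end{abstract}

\section{Introduction}

This paper is about the radial symmetry of positive solutions of
\begin{equation}\label{dir}
F(\nabla u,D^2u)+f(u)=0\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega .
\end{equation}
The operator $F$ is invariant under rotations, and its ellipticity constants are proportional to $|\nabla u|^\alpha$ for some $\alpha>-1$. Section \ref{hyp} lists the hypotheses. They hold for the Pucci operators and their weighted versions
$$F(\nabla u,D^2u)=|\nabla u|^\alpha\M^\pm_{a,A}(D^2u),$$
for every uniformly elliptic function of the eigenvalues of the Hessian that vanishes at zero, and for
$$F(\nabla u,D^2u)=|\nabla u|^\alpha\Big(\Delta u+(p-2)\frac{\langle D^2u\nabla u,\nabla u\rangle}{|\nabla u|^2}\Big),\qquad p>1,$$
a family which contains the $p$-Laplacian and the normalized $p$-Laplacian.

For the Laplacian, Gidas, Ni and Nirenberg \cite{GNN} showed that $u$ is radial when $\Omega$ is a ball. Serrin \cite{S} showed that $\Omega$ must be a ball when $|\nabla u|$ is constant on $\partial\Omega$. Versions for the $p$-Laplacian, which use its divergence structure, are in \cite{GL,V,Br,DS1}. Da Lio and Sirakov \cite{DLS} extended the first theorem to fully nonlinear equations, including the uniformly elliptic ones.

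The second theorem has resisted such an extension. Birindelli and Demengel \cite{BDover} proved it for $|\nabla u|^\alpha\M^\pm_{a,A}$ when $A/a$ is close to $1$. Silvestre and Sirakov \cite{SS} proved it for uniformly elliptic operators that are differentiable in the Hessian, and for the Pucci operators when $N=2$ or $\Omega$ is strictly convex. Banerjee and Kawohl \cite{BK} treated the normalized $p$-Laplacian with constant $f$. To our knowledge the general case was open even for $\M^\pm_{a,A}(D^2u)=-1$ in a smooth domain of $\R^3$.

Here we remove these restrictions. We show (Theorem \ref{serrin}) that {\em if $\Omega$ is a bounded ${\cal C}^1$ domain and $u\in{\cal C}^1(\overline\Omega)$ is a positive solution of (\ref{dir}) with $|\nabla u|=c>0$ on $\partial\Omega$, then $\Omega$ is a ball and $u$ is radial.} For uniformly elliptic operators that are Lipschitz in the gradient, $f$ can be any Lipschitz function. For the singular and degenerate ones we ask that $f(u)\ne0$ at the critical points of $u$, which is automatic when $f>0$. For $f>0$ we also prove the Gidas--Ni--Nirenberg theorem for all these operators and every $\alpha>-1$ (Theorem \ref{gnn}).

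One motivation comes from regularity. For $\alpha>0$, Birindelli and Demengel \cite{BDrad} obtained the optimal ${\cal C}^{1,\frac1{1+\alpha}}$ regularity of radial solutions. For general solutions this exponent is known when $F=|\nabla u|^\alpha\tilde F(D^2u)$ with $\tilde F$ concave \cite{ART}. For the $p$-Laplacian in dimension $N\geq3$ it is a conjecture (see \cite{LL,MWZ}), which we do not settle. Our theorems show that the radial theory covers all positive ${\cal C}^1(\overline\Omega)$ solutions of (\ref{dir}) in a ball when $f>0$.

\bigskip
We use moving planes, and there are two obstacles. The first arises when the plane becomes orthogonal to $\partial\Omega$. Serrin handles this position with his corner lemma, which needs second derivatives at the boundary and fails for discontinuous coefficients. We do not use it. After a hodograph transform, the two boundary conditions become a single oblique condition on a flat boundary. For that problem we prove a comparison estimate in narrow slabs, which lets the plane go on moving.

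The second obstacle is the critical set, where the difference of two solutions satisfies no useful linear inequality. We prove a strong comparison principle across it by maximizing a penalized form of $(u(x)-v(y))/|x-y|$ over the segments contained in the closure of $\{u<v\}$. For the $p$-Laplacian with $p>3/2$, such a principle was obtained in \cite{DS2,Le} by weighted Sobolev inequalities, which are not available here.

Several tools are borrowed. The use of narrow domains in the moving plane method is due to Berestycki and Nirenberg \cite{BN}, and the hodograph transform is used as in \cite{KN}. The two-point lemma is a variant of the matrix estimates of Ishii and Lions \cite{IL}, in the spirit of the weak Bernstein method \cite{Ba1}. Test functions adapted to a nonlinear boundary condition appear in \cite{Ba2}.

\section{Hypotheses and known results}\label{hyp}

Throughout, $N\geq2$, $S$ is the space of symmetric $N\times N$ matrices with the operator norm $|\cdot|$, and $\M^\pm=\M^\pm_{a,A}$. We write $x=(x',x_N)$ and
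$$u_\lambda(x)=u(2\lambda-x_1,x_2,\dots,x_N).$$
We consider the equation
\begin{equation}\label{eq}
F(\nabla u,D^2u)+f(u)=0,
\end{equation}
where $F$ is defined on $(\R^N\setminus\{0\})\times S$. We always assume:
\begin{enumerate}
\item[(H1)] There are $\alpha>-1$ and $0<a\leq A$ such that, for $P\geq0$,
$$a|p|^\alpha\tr P\leq F(p,M+P)-F(p,M)\leq A|p|^\alpha\tr P.$$
\item[(H2)] $F(Op,OMO^T)=F(p,M)$ for every orthogonal matrix $O$.
\item[(H3)] $f$ is locally Lipschitz on $(0,\infty)$, and $|f'(s)|\leq Cs^{\beta-1}$ a.e.\ near $0$, for some $\beta\in(0,1]$.
\end{enumerate}
We also assume one of the following two conditions.
\begin{enumerate}
\item[(D)] (Singular or degenerate case.) $F(p,0)=0$, and $F(tp,M)=t^\alpha F(p,M)$ for $t>0$.
\item[(U)] (Uniformly elliptic case.) $\alpha=0$, $F$ is also defined for $p=0$, $F(0,0)=0$, and $|F(p,M)-F(q,M)|\leq L|p-q|$.
\end{enumerate}

In case (D) we put $G(p,M)=|p|^{-\alpha}F(p,M)$. By (H1), $G(p,\cdot)$ is $NA$-Lipschitz. Given $p,q\neq0$, there is a rotation $O$ sending $p/|p|$ to $q/|q|$ with $|O-I|\leq2|p-q|/|p|$. Since $G(q,M)=G(p,O^TMO)$, we get
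\begin{equation}\label{lipG}
|G(p,M)-G(q,M)|\leq4NA\frac{|p-q|}{|p|}|M|.
\end{equation}

\begin{defi}\label{defsol}
A {\em solution} in an open set is a positive ${\cal C}^1$ function which satisfies (\ref{eq}) in the viscosity sense. In case (U) this has the usual meaning. In case (D), as in \cite{BDrad}, the viscosity inequalities are only required for test functions with nonzero gradient, and $f(u)=0$ is required on every ball where $u$ is constant.

A solution is {\em nondegenerate} if we are in case (U), or if
$$f(u(x))\neq0\quad\mbox{whenever}\quad\nabla u(x)=0.$$
\end{defi}

\begin{rema}
If $f>0$ on $(0,\infty)$, every solution is nondegenerate. Some condition of this kind is needed for symmetry: $p$-Laplace equations with $p>2$ can have solutions with a plateau that carries off-centre bumps \cite{Br}. For $F=|p|^\alpha\tilde F(M)$ in a smooth domain, continuous viscosity solutions of (\ref{dir}) belong to ${\cal C}^1(\overline\Omega)$, see \cite{BDjde,IS,BDcocv}. In general we take this regularity as a hypothesis.
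\end{rema}

We shall use two known results. The first is Hopf's lemma. Its usual proof applies in case (D), because the radial barrier has no critical point.

\begin{prop}\label{hopf}
In case (D), let $v\in{\cal C}^1(\overline B)$ be a solution in a ball $B$ and let $x_o\in\partial B$. Suppose that $f(v)\geq0$ and $v>v(x_o)$ in $B$, or that $f(v)\leq0$ and $v<v(x_o)$ in $B$. Then $\nabla v(x_o)\neq0$.
\end{prop}

\begin{prop}[see \cite{DLS}]\label{known}
In case (U), let $u,v$ be solutions in a domain, with values in an interval where $f$ is $L_f$-Lipschitz. Then $w=u-v$ satisfies
$$\M^+(D^2w)+L|\nabla w|+L_f|w|\geq0$$
in the viscosity sense. If $w\leq0$, then either $w<0$ or $w\equiv0$.
\end{prop}

Whenever we double the variables, we write
$$z=\frac{x+y}2,\qquad h=x-y.$$
The following two-point lemma is proved in the appendix.

\begin{lemme}\label{two}
Let $u,v$ be continuous, and suppose that $u(x)-v(y)-\psi(z,h)$ has an interior local maximum at $(x,y)$, near which $\psi$ is ${\cal C}^2$. Suppose that at this point, for some $J,E>0$ and $Z\in S$,
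\begin{equation}\label{JE}
|\psi_{hh}|\leq J,\qquad|\psi_{zh}|^2\leq JE,\qquad\psi_{zz}\leq Z+EI.
\end{equation}
Put $p_\pm=\psi_h\pm\frac12\psi_z$. Then there are $X,Y\in S$ with $(p_+,X)\in\overline J^{2,+}u(x)$ and $(p_-,Y)\in\overline J^{2,-}v(y)$, such that
$$H(X)-H(Y)+\theta(|X|+|Y|)\leq\M^+(Z)+2\theta|Z|+C(E+J\theta^2)$$
for every $\theta\in[0,a/2]$ and every uniformly elliptic $H:S\to\R$ with constants $a,A$. The constant $C$ depends only on $N,a,A$.
\end{lemme}

\section{Comparison where the gradient does not vanish}

Fix $c>0$. We consider a function $u$ near a point $x_o$, in one of two situations.
\begin{enumerate}
\item[(I)] $u$ is a solution near $x_o$, and $\nabla u(x_o)\neq0$.
\item[(B)] $x_o$ lies on the boundary of a ${\cal C}^1$ domain $\omega$. Near $x_o$, $u$ is a solution in $\omega$, it is ${\cal C}^1$ up to $\partial\omega$, it satisfies $u=0$ and $|\nabla u|=c$ on $\partial\omega$, and it vanishes outside $\omega$.
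\end{enumerate}
In both situations $u=\hat u^+$ near $x_o$, for a ${\cal C}^1$ function $\hat u$ with nonzero gradient. We write $\nabla u(x_o)$ for $\nabla\hat u(x_o)$. The results of this section are the next two propositions. The second one replaces the corner lemma.

\begin{prop}\label{strongreg}
Suppose that $u$ and $v$ are both in situation (I), or both in situation (B), at $x_o$. If $u\leq v$ near $x_o$ and $u(x_o)=v(x_o)$, then $u=v$ near $x_o$.
\end{prop}

\begin{prop}\label{corner}
Let $u$ be in situation (I) or (B) at the origin, with $\partial_1u(0)=0$. Let $\lambda_j,\tau_j,m_j\to0$, with $|\lambda_j|<\tau_j$ and $m_j>0$. Suppose that, in a fixed neighborhood of the origin,
$$u-u_{\lambda_j}\leq m_j\ \mbox{ for }x_1\geq\lambda_j,\qquad u-u_{\lambda_j}\leq0\ \mbox{ for }x_1\geq\tau_j.$$
Then, for every sequence $x^j\to0$ with $\lambda_j\leq x_1^j\leq\tau_j$,
$$\limsup_{j\to\infty}\frac{(u-u_{\lambda_j})(x^j)}{m_j}\leq0.$$
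\end{prop}

Both follow from Lemma \ref{barrier}, which is stated in hodograph variables. Take $x_o=0$ and $\nabla u(0)=\ell e_N$ with $\ell>0$, and put $u_o=u(0)$. In Proposition \ref{corner} this can be arranged without changing $x_1$. Set
$$\begin{array}{lll}
\D_R=\overline B_R,&d(y)=1+y_N&\mbox{in situation (I)},\\
\D_R=\overline B_R\cap\{y_N\geq0\},\quad&d(y)=y_N&\mbox{in situation (B)}.
\end{array}$$
For small $R\leq1/4$, define $U\in{\cal C}^1(\D_{2R})$ by
$$\hat u(y',U(y))=u_o+\ell y_N.$$
Then $\nabla U(0)=e_N$. Let $\pi(q)=(-q',1)/q_N$, and let $T(q)$ be the matrix with rows $e_1,\dots,e_{N-1},\pi(q)$. For smooth functions one has
$$\nabla u=\ell\,\pi(\nabla U),\qquad D^2u=-\frac\ell{\partial_NU}\,T(\nabla U)^TD^2U\,T(\nabla U).$$
The transform turns test functions above $U$ into test functions below $u$, and conversely. So $U$ is a viscosity solution, in the interior of $\D_{2R}$, of
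\begin{equation}\label{hod}
\HH(y,\nabla U,D^2U)=0,
\end{equation}
where
$$\HH(y,q,M)=-F\big(\ell\pi(q),-\ell q_N^{-1}T(q)^TMT(q)\big)-f(u_o+\ell y_N).$$
For $|q-e_N|\leq1/4$, this operator is uniformly elliptic with some constants $a_1,A_1$. We denote by $\M_1^+$ the corresponding Pucci operator. By (H3), and by (\ref{lipG}) or (U),
\begin{equation}\label{lipH}
|\HH(x,p,M)-\HH(y,q,M)|\leq C|p-q|(1+|M|)+C\,d(z)^{\beta-1}|h|.
\end{equation}
None of these constants depends on the small radius $R$. In situation (B), the condition $|\nabla u|=c=\ell$ becomes
\begin{equation}\label{obl}
b(\nabla U)=0\ \mbox{ on }\{y_N=0\},\qquad b(q):=q_N-\sqrt{1+|q'|^2}.
\end{equation}

We transform the second function, $v$ or $u_{\lambda_j}$, with the same $u_o$ and $\ell$, and call the result $V$. This is legitimate. In Proposition \ref{strongreg} we have $\nabla v(0)=\nabla u(0)$; in situation (B) this is because the two vectors have length $c$ and $(\nabla u(0)\cdot e)^+\leq(\nabla v(0)\cdot e)^+$ for all $e$. In Proposition \ref{corner}, $u_{\lambda_j}$ solves (\ref{eq}) by (H2), and $V=U_{\lambda_j}$. Thus $V$ also satisfies (\ref{hod}), and (\ref{obl}) in situation (B). Given $\delta>0$, we have
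\begin{equation}\label{flat}
|\nabla U-e_N|\leq\delta,\qquad|\nabla V-e_N|\leq\delta\qquad\mbox{in }\D_{2R}
\end{equation}
if $R$ is small and $j$ is large.

Put $W=V-U$. Since $\partial_N\hat u$ and $\partial_N\hat v$ lie in $[\ell/2,2\ell]$ near the origin,
\begin{align}
W(y)>0\ &\Rightarrow\ (u-v)(y',V(y))\geq\tfrac\ell2W(y),\label{tr1}\\
u(x)>v(x)\ &\Rightarrow\ (u-v)(x)\leq2\ell\,W\big(x',(u(x)-u_o)/\ell\big),\label{tr2}
\end{align}
for $y\in\D_{2R}$ and $x$ near $0$.

\begin{lemme}\label{barrier}
There are $C_0,\delta_0>0$, independent of $R$, with the following property. Assume (\ref{flat}) with $\delta\leq\delta_0$. Let $\K\subset\D_R$ be compact, and let $\varphi\in{\cal C}(\K)$ satisfy $|\varphi|\leq\delta R$. Suppose that each $z\in\K$ satisfies one of these alternatives.
\begin{enumerate}
\item[(a)] $W(z)\leq\varphi(z)-\delta|\varphi(z)|$.
\item[(b)] $z$ is interior to $\K$ relative to $\D_{2R}$. Near $z$, $\varphi$ is ${\cal C}^1$, and it is ${\cal C}^2$ where $d>0$. At $z$ we have $\varphi\neq0$ and $|\nabla\varphi|\leq\delta$. If $d(z)>0$, then at $z$
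\begin{equation}\label{b1}
\M_1^+(D^2\varphi)+C_0\delta\Big(|D^2\varphi|+\frac{|\nabla\varphi|^2}{|\varphi|}\Big)+C_0\big(|\nabla\varphi|+d^{\beta-1}|\varphi|\big)<0.
\end{equation}
In situation (B), if $z_N\leq2|\varphi(z)|$, then at $z$
\begin{equation}\label{b2}
\partial_N\varphi+|\nabla'\varphi|<0.
\end{equation}
\end{enumerate}
Then $W\leq\varphi$ in $\K$.
\end{lemme}

\noindent{\em Proof.} Let
$$\kappa(z)=\frac{|\varphi(z)|}\delta,\qquad\Pi(\xi)=\frac12|\xi|^2+\xi_N\sqrt{1+|\xi'|^2}.$$
For $|\xi|\leq1/2$ we have $\Pi(\xi)\geq\xi_N+|\xi|^2/4$. Since $\sqrt{1+|\xi'|^2}$ is $1$-Lipschitz, we also have
\begin{equation}\label{sign}
|b(\nabla\Pi(\xi))-\xi_N|\leq|\xi_N|.
\end{equation}
With $x=z+\kappa(z)\xi/2$ and $y=z-\kappa(z)\xi/2$, consider
$$\Theta(z,\xi)=V(x)-U(y)-\varphi(z)-\kappa(z)\Pi(\xi)$$
on the compact set where $z\in\K$, $|\xi|\leq1/2$ and $x,y\in\D_{2R}$. By (\ref{flat}),
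$$\Theta(z,\xi)\leq\Theta(z,0)+\kappa\big(\delta|\xi|-\tfrac14|\xi|^2\big)\leq W(z)-\varphi(z)+\delta|\varphi(z)|.$$

Suppose that the conclusion fails. Then $\Theta$ has a positive maximum at some $(z,\xi)$. The last inequalities show that (a) fails at $z$, so (b) holds, and that $|\xi|\leq4\delta<1/2$. Hence $|h|\leq4|\varphi(z)|$, and $(x,y)$ is a local maximum point in $\D_{2R}\times\D_{2R}$ of $V(x)-U(y)-\psi(z,h)$, where
$$\psi(z,h)=\varphi(z)+\kappa(z)\Pi\big(h/\kappa(z)\big).$$
Neither $x$ nor $y$ lies on $\partial B_{2R}$. Put $\nu=1+\operatorname{sgn}(\varphi)(\Pi-\xi\cdot\nabla\Pi)/\delta$. Since $\Pi-\xi\cdot\nabla\Pi=O(|\xi|^2)$, we have $\nu=1+O(\delta)$. The derivatives of $\psi$ are
$$\psi_h=\nabla\Pi(\xi),\qquad\psi_z=\nu\nabla\varphi,\qquad\psi_{hh}=\frac{D^2\Pi}\kappa,\qquad\psi_{zh}=-\frac{\nabla\kappa\otimes D^2\Pi\,\xi}\kappa,$$
$$\psi_{zz}=\nu D^2\varphi+\langle D^2\Pi\,\xi,\xi\rangle\frac{\nabla\kappa\otimes\nabla\kappa}\kappa.$$
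Let $p_\pm=\nabla\Pi(\xi)\pm\frac\nu2\nabla\varphi$.

\medskip
\noindent{\bf Claim: in situation (B), $x_N>0$ and $y_N>0$.}

Otherwise $z_N\leq|h|/2\leq2|\varphi(z)|$, and (\ref{b2}) holds. If $x_N=0$, maximality gives $\nabla'V(x)=p_+'$ and $\partial_NV(x)\leq(p_+)_N$. So $b(p_+)\geq0$ by (\ref{obl}). But $\xi_N\leq0$, and (\ref{sign}) gives
$$b(p_+)\leq b(\nabla\Pi(\xi))+\tfrac\nu2\big(\partial_N\varphi+|\nabla'\varphi|\big)<0.$$
If $y_N=0$, then $\nabla'U(y)=p_-'$ and $\partial_NU(y)\geq(p_-)_N$, so $b(p_-)\leq0$. But now $\xi_N\geq0$, and
$$b(p_-)\geq b(\nabla\Pi(\xi))-\tfrac\nu2\big(\partial_N\varphi+|\nabla'\varphi|\big)>0.$$
This proves the claim.

\medskip
So $x$ and $y$ are interior points and $d(z)>0$. We apply Lemma \ref{two}, with the constants $a_1,A_1$ and
$$Z=\nu D^2\varphi,\qquad J=\frac{C\delta}{|\varphi|},\qquad E=C\delta\frac{|\nabla\varphi|^2}{|\varphi|}+|\varphi|.$$
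We have $\HH(x,p_+,X)\geq0\geq\HH(y,p_-,Y)$. Put $H=\HH(y,p_-,\cdot)$. By (\ref{lipH}), with $\theta=C|\nabla\varphi|\leq C\delta\leq a_1/2$,
$$H(X)-H(Y)+\theta|X|\geq-\theta-Cd^{\beta-1}|\varphi|.$$
Lemma \ref{two} bounds the left side by
$$\M_1^+(D^2\varphi)+C\delta\Big(|D^2\varphi|+\frac{|\nabla\varphi|^2}{|\varphi|}\Big)+C|\varphi|.$$
Since $d\leq3/2$, this contradicts (\ref{b1}) if $C_0$ is large. \fin

We now fix $\delta\leq\min(\delta_0,1/2)$ with $4C_0\delta\leq a_1$, and then $R$ so that (\ref{flat}) holds. Put
$$\Lambda=\frac{2C_0}{a_1\beta},\qquad P_0=\Lambda D^2(d^{1+\beta})\geq0,$$
so that $\frac34a_1\tr P_0\geq C_0d^{\beta-1}$. Our barriers are constant multiples of functions $e^g$. If such a barrier satisfies $D^2\varphi=|\varphi|(Q-P_0-P)$ with $P\geq0$, then (\ref{b1}) follows from
\begin{equation}\label{b3}
\tfrac34a_1\tr P>\tfrac14a_1|\nabla g|^2+C_0|\nabla g|+(NA_1+a_1)|Q|.
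\end{equation}
We shall also use the ball $B^*=B_{\rho_*}(z^*)\subset B_R$, where $\rho_*=R/2$ and $z^*=\frac45\rho_*e_N$. It contains the origin, and it meets $\{z_N=0\}$ in a disc of radius $\frac35\rho_*$. Therefore
\begin{equation}\label{angle}
(z-z^*)_N+|z'|\leq-\rho_*/10\qquad\mbox{for $z\in\overline{B^*}$ with $|z_N|$ small.}
\end{equation}

\noindent{\em Proof of Proposition \ref{strongreg}.} By (\ref{tr1}) we have $W\leq0$, and $W(0)=0$. Let $B_\rho(z^o)$ be either $B^*$ or a ball whose closure lies in the interior of $\D_R$. We show that
\begin{equation}\label{spread}
W<0\mbox{ on }\overline B_{\rho/2}(z^o)\quad\Rightarrow\quad W<0\mbox{ on }B_\rho(z^o)\cap\D_R.
\end{equation}
Let $\K=\overline B_\rho(z^o)\cap\D_R$, $\chi=\rho^2-|z-z^o|^2$, and
$$\varphi=-\eps e^g,\qquad g=n\log\chi+\Lambda d^{1+\beta},$$
with $\varphi=0$ where $\chi=0$. Here $P=\nabla g\otimes\nabla g$ and $Q=-nD^2\log\chi$. For $\rho/2\leq|z-z^o|<\rho$ and $n$ large,
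$$|\nabla g|\geq\frac{n\rho}{2\chi}\geq\frac n2,\qquad|Q|\leq\frac{6n\rho^2}{\chi^2}.$$
So we can fix $n$ such that (\ref{b3}) holds there.

Now take $\eps$ small. Condition (\ref{b2}) follows from (\ref{angle}) for $B^*$, and is void for the other balls. Thus (b) holds for $\rho/2\leq|z-z^o|<\rho$. Alternative (a) holds on $\overline B_{\rho/2}(z^o)$ and where $\chi=0$. Lemma \ref{barrier} gives (\ref{spread}).

Suppose that $\{W<0\}$ has a boundary point in the interior of $\D_R$. Choose $z^o\in\{W<0\}$ close to that point, and $\rho=\frac43\operatorname{dist}(z^o,\{W=0\})$. This contradicts (\ref{spread}). So either $W\equiv0$ in $\D_R$, or $W<0$ in its interior. In the second case, (\ref{spread}) for $B^*$ gives $W(0)<0$, which is false. Hence $U=V$, and $u=v$ near $x_o$. \fin

\noindent{\em Proof of Proposition \ref{corner}.} Let $W_j=U_{\lambda_j}-U$ and
$$\K_j=\overline{B^*}\cap\D_R\cap\{\lambda_j\leq z_1\leq\tau_j\}.$$
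By (\ref{tr1}), $W_j\leq2m_j/\ell$ in $\K_j$, and $W_j\leq0$ for $z_1=\tau_j$. Also $W_j=0$ for $z_1=\lambda_j$. We take
$$\varphi=\frac{4m_j}\ell e^g,\qquad g=n\big(|z-z^*|^2-\rho_*^2\big)+1-\frac{z_1^2}{\tau_j}+\Lambda(3-d^{1+\beta}),$$
with $n>10/\rho_*$ fixed. On $\K_j\cap\partial B^*$ we have $g\geq0$. So (a) holds on the boundary of $\K_j$ relative to $\D_{2R}$.

In $\K_j$, both $g$ and $\nabla g$ are bounded independently of $j$. Thus $\varphi$ and $\nabla\varphi$ tend to zero uniformly. Moreover
$$P=\frac2{\tau_j}e_1\otimes e_1,\qquad Q=2nI+\nabla g\otimes\nabla g,$$
so (\ref{b3}) holds for large $j$. For $|z_N|$ small, (\ref{angle}) gives $\partial_Ng+|\nabla'g|\leq-n\rho_*/5+2<0$, which is (\ref{b2}). By Lemma \ref{barrier}, $W_j\leq\varphi$ in $\K_j$.

If $u(x^j)>u_{\lambda_j}(x^j)$, the point associated with $x^j$ in (\ref{tr2}) lies in $\K_j$ for large $j$, and these points tend to $0$. Hence
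$$\limsup_{j\to\infty}\frac{(u-u_{\lambda_j})(x^j)}{m_j}\leq8\exp\Big(1+3\Lambda-\frac9{25}n\rho_*^2\Big).$$
It remains to let $n\to\infty$. \fin

\section{Comparison across critical points}

The main result of this section is the strong comparison principle.

\begin{theo}\label{strong}
Let $u\leq v$ be solutions in a connected open set $D$, with $u$ nondegenerate. Then either $u<v$ in $D$, or $u\equiv v$.
\end{theo}

We also need a weak comparison principle in narrow sets.

\begin{prop}\label{narrow}
Let $u$ be a nondegenerate solution in $\Omega$, let $K\subset\Omega$ be compact, and let $L_0>0$. There is $\tau>0$ with the following property. Let $D\subset K\cap\{|x_1|<\tau\}$ be open and nonempty, and let $v$ be a solution in $D$. If $u$ and $v$ are $L_0$-Lipschitz on $\overline D$ and $|u-v|\leq\tau$ there, then
$$\max_{\overline D}(u-v)\leq2\max_{\partial D}(u-v)^+.$$
\end{prop}

In case (U), Theorem \ref{strong} follows from Proposition \ref{known}. That proposition also shows that $(u-v)/(2-x_1^2/\tau^2)$ has no positive maximum inside $D$ when $\tau$ is small, which gives Proposition \ref{narrow}.

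For the rest of the section we are in case (D). We set
$$\gamma=\frac{2+\alpha}{1+\alpha},$$
and we fix an even integer $k$ with $k+1>2\gamma$. In particular $1/k<1+\alpha$. The proofs rest on two lemmas. In the first, the centre of the test function is moved as in the appendix of \cite{BDrad}.

\begin{lemme}\label{nondeg}
For each $f_0>0$ there is $c_0>0$ such that, if $v$ is a solution near $\overline B_r(y)$ and $f(v)\geq f_0$ there, then
$$v(y)\geq\min_{\partial B_r(y)}v+c_0r^\gamma.$$
If $f(v)\leq-f_0$, the same inequality holds for $-v$.
\end{lemme}

\noindent{\em Proof.} We treat the first case; the second is symmetric. Let $\phi=-c_0|\cdot-\bar y|^\gamma$. Since $(1+\alpha)(\gamma-1)=1$, we can choose $c_0$ so that
$$|F(\nabla\phi,D^2\phi)|\leq Cc_0^{1+\alpha}<f_0\qquad\mbox{away from }\bar y.$$
If the conclusion fails, then for every $\bar y$ near $y$ the minimum of $v-\phi$ over $\overline B_r(y)$ is interior. By the equation it can only be attained at $\bar y$. Hence $|v(x)-v(\bar y)|\leq c_0|x-\bar y|^\gamma$ for all $x,\bar y$ near $y$. As $\gamma>1$, $v$ is constant near $y$. This contradicts Definition \ref{defsol}. \fin

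\begin{lemme}\label{gain}
There are $\theta_0,C>0$, depending only on $N,a,A,\alpha$, with the following property. In the situation of Lemma \ref{two}, let $u,v$ be solutions and let $p=\psi_h\neq0$. If $|\psi_z|/|p|\leq\theta\leq\theta_0$, then
$$\frac{\theta\,|f(v(y))|}{C|p|^\alpha}\leq\M^+(Z)+C\Big(\theta|Z|+E+J\theta^2+\frac{|f(u(x))-f(v(y))|}{|p|^\alpha}\Big).$$
\end{lemme}

\noindent{\em Proof.} Put $f_+=f(u(x))$, $f_-=f(v(y))$, $\omega=|f_+-f_-||p|^{-\alpha}$ and $\mu=|X|+|Y|$. Both $|p_+|$ and $|p_-|$ are comparable to $|p|$, and
$$G(p_+,X)+f_+|p_+|^{-\alpha}\geq0\geq G(p_-,Y)+f_-|p_-|^{-\alpha}.$$
These inequalities bound $-f_+$ and $f_-$ from above by $C|p|^\alpha\mu$. Thus
\begin{equation}\label{hess}
|f_-||p|^{-\alpha}\leq C\mu+\omega.
\end{equation}
Subtracting them, and using (\ref{lipG}) and (\ref{hess}), we find
$$0\leq G(p_-,X)-G(p_-,Y)+C_1\theta\mu+C\omega.$$
We apply Lemma \ref{two} to $H=G(p_-,\cdot)$, with $(C_1+1)\theta$ in place of $\theta$. It gives
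$$\theta\mu\leq\M^+(Z)+C\big(\theta|Z|+E+J\theta^2+\omega\big),$$
and we conclude with (\ref{hess}). \fin

\noindent{\em Proof of Theorem \ref{strong}.} Suppose that $O=\{u<v\}$ is neither empty nor equal to $D$. On $\partial O\cap D$ the two functions and their gradients agree. By Proposition \ref{strongreg},
\begin{equation}\label{crit}
\nabla u=\nabla v=0\quad\mbox{on }\partial O\cap D.
\end{equation}
Choose an open ball $B\subset O$ whose boundary meets $\partial O\cap D$, say at the origin. By nondegeneracy $f(u(0))\neq0$. Fix $r\leq1$ and $f_0>0$ such that $\overline B_r\subset D$ and $|f(u)|,|f(v)|\geq f_0$ on $\overline B_r$. Shrinking $B$, we may assume that $\overline B\subset B_r$ and still $0\in\partial B$.

We call a pair $x\neq y$ {\em admissible} if $[x,y]\subset\overline O\cap\overline B_r$. We write $t=|h|$ and
$$\zeta(z,h)=\int_{-1/2}^{1/2}|z+sh|^k\,ds.$$
Thus $t\zeta$ is the integral of $|\cdot|^k$ over the segment $[x,y]$.

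\medskip
\noindent{\bf Claim 1: along any sequence of admissible pairs with $t\to0$ and $u(x)>v(y)$, we have $(u(x)-v(y))/t\to0$.}

Any limit point lies in $\overline O$ and satisfies $u\geq v$, so it lies on $\partial O$. Since $0<u(x)-v(y)\leq u(x)-u(y)$, the claim follows from (\ref{crit}) and the continuity of $\nabla u$.

\medskip
\noindent{\bf Claim 2: there is $n$ such that, for all admissible pairs,}
\begin{equation}\label{key}
u(x)-v(y)\leq t\big((nt)^k+\zeta\big).
\end{equation}

Suppose not. Then for every $n$ the supremum $\sigma$ of
$$\frac{u(x)-v(y)}t-(nt)^k-\zeta$$
over the admissible pairs is positive. It is finite because $u$ is Lipschitz on $\overline B_r$, and it is attained by Claim 1. Put
$$\psi(z,h)=t\big(\sigma+(nt)^k+\zeta\big),\qquad\Phi(x,y)=u(x)-v(y)-\psi(z,h).$$
Then $\Phi\leq0$ on the admissible pairs, with equality at some $(x,y)$.

We first show that $[x,y]$ does not meet $\partial O$. Suppose that an interior point $w$ of the segment lies on $\partial O$. Then $u(w)=v(w)$. The terms $\sigma t$ and $t\zeta$ are additive when the segment is cut at $w$, while $t^{k+1}$ is strictly superadditive. So $\Phi(x,w)+\Phi(w,y)>\Phi(x,y)=0$, which is impossible. Suppose next that an endpoint lies on $\partial O$, and move it a small distance $s$ into the segment. By (\ref{crit}), $u(x)-v(y)$ changes by $o(s)$, while $\psi$ decreases by at least $\sigma s$. This again makes $\Phi$ positive. Hence $[x,y]\subset O$.

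Now let $n\to\infty$ and put
$$\rho=\frac{u(x)-v(y)}t=\sigma+(nt)^k+\zeta.$$
Since $\rho$ is bounded, $t\to0$, and then $\rho\to0$ by Claim 1. Since $|z|^k\leq\zeta\leq\rho$, also $z\to0$. For large $n$ the segment therefore lies in the open set $O\cap B_r$, and $\Phi$ has an interior local maximum at $(x,y)$.

By H\"older's inequality, $|D\zeta|\leq C\rho^{1-1/k}$ and $|D^2\zeta|\leq C\rho^{1-2/k}$. Put $\vartheta=t\rho^{-1/k}$, so that $\vartheta\leq1/n$. For large $n$,
$$\frac\rho2\leq|\psi_h|\leq C\rho,\qquad|\psi_z|\leq C\vartheta\rho,\qquad|\psi_{hh}|\leq\frac{C\rho}t,$$
$$|\psi_{zh}|\leq C\rho^{1-1/k},\qquad|\psi_{zz}|\leq C\vartheta\rho^{1-1/k},$$
with $C$ independent of $n$. Also $|f(u(x))-f(v(y))|\leq Ct\rho$. We apply Lemma \ref{gain} with
$$Z=0,\qquad J=C\rho/t,\qquad E=C\vartheta\rho^{1-1/k},\qquad\theta=C\vartheta.$$
After multiplication by $\rho^\alpha/\vartheta$, it gives
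$$f_0\leq C\big(\rho^{1+\alpha-1/k}+\rho^{1+1/k}\big).$$
The right side tends to zero. This contradiction proves Claim 2.

\medskip
To conclude, suppose that $f(u(0))>0$. Taking $x=0$ in (\ref{key}) gives $v(y)\geq v(0)-C|y|^{k+1}$ on $\overline B$. For $y\in B$, apply Lemma \ref{nondeg} in the ball with centre $y$ and radius $\operatorname{dist}(y,\partial B)\leq|y|$. We get
$$v(y)\geq v(0)-C|y|^{k+1}+c_0\operatorname{dist}(y,\partial B)^\gamma.$$
Let $r_B$ be the radius of $B$. In any ball $B'\subset B$ tangent to $\partial B$ at the origin, with radius at most $r_B/2$, we have $\operatorname{dist}(y,\partial B)\geq|y|^2/(2r_B)$. Since $k+1>2\gamma$, it follows that $v>v(0)$ in $B'$ if $B'$ is small. Proposition \ref{hopf} then contradicts (\ref{crit}).

If $f(u(0))<0$, we take $y=0$ in (\ref{key}). The same argument gives $u<u(0)$ in $B'$, and again a contradiction. \fin

\noindent{\em Proof of Proposition \ref{narrow}.} Suppose that there are counterexamples with $\tau\to0$, so that
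$$m:=\max_{\overline D}(u-v)>2\max_{\partial D}(u-v)^+.$$
The values of $u$ and $v$ stay in a fixed compact subinterval of $(0,\infty)$. By nondegeneracy there is $f_0>0$ such that $|f(u)|\geq2f_0$ at those points of $K$ where $|\nabla u|$ is small enough. Put
$$\eps=\frac m{2L_0^{1+1/k}},\qquad\psi(z,h)=\Big(2-\frac{z_1^2}\tau\Big)\frac{|h|^{k+1}}{\eps^k}.$$
Let $(x,y)$ maximize $u(x)-v(y)-\psi(z,h)$ over $\overline D\times\overline D$, and put $t=|h|$ and $\rho=(t/\eps)^k$. The maximum is at least $m$, so
$$m\leq\min\{(u-v)(x),(u-v)(y)\}+L_0t-t\rho.$$
This gives first $\rho\leq L_0$, then $L_0t\leq m/2$, and finally $u-v\geq m/2$ at $x$ and at $y$. So $x,y\in D$. We also have $t\leq C\eps$ and $|f(u(x))-f(v(y))|\leq C\eps$.

Suppose that $t=0$. Near $x=y$ we then have
$$u\leq u(x)+2\eps^{-k}|\cdot-x|^{k+1},\qquad v\geq v(x)-2\eps^{-k}|\cdot-x|^{k+1}.$$
In particular $\nabla u(x)=0$. For small $\tau$, the numbers $f(u(x))$ and $f(v(x))$ are thus nonzero and of the same sign. As $k+1>\gamma$, this contradicts Lemma \ref{nondeg} in small balls: for $v$ if the sign is positive, and for $u$ if it is negative.

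So $t=\eps\rho^{1/k}>0$, and
$$\rho\leq|\psi_h|\leq C\rho,\qquad|\psi_z|\leq2t\rho,\qquad|\psi_{hh}|\leq\frac{C\rho}t,\qquad|\psi_{zh}|\leq C\rho.$$
Fix a large number $n$, and apply Lemma \ref{gain} with
$$Z=\psi_{zz}=-\frac{2t\rho}\tau e_1\otimes e_1,\qquad J=\frac{C\rho}t,\qquad E=Ct\rho,\qquad\theta=n\eps.$$
For small $\tau$, the term $C\theta|Z|$ is absorbed by half of $\M^+(Z)=-a|Z|$. Multiplying by $\rho^\alpha/\eps$, we obtain
$$\frac nC|f(v(y))|+\frac a\tau\rho^{1+\alpha+1/k}\leq C\big(1+n^2\rho^{1+\alpha-1/k}\big),$$
with $C$ independent of $n$ and $\tau$. As $\tau\to0$ this forces $\rho\to0$. Then $\nabla u(x)=p_+\to0$, so eventually $|f(v(y))|\geq f_0$. In the limit we get $nf_0\leq C^2$, which is false for large $n$. \fin

\section{Radial symmetry}

We can now state the two symmetry theorems.

\begin{theo}\label{serrin}
Assume (H1)--(H3), and (D) or (U). Let $\Omega$ be a bounded connected open set of class ${\cal C}^1$, and let $c>0$. Let $u\in{\cal C}^1(\overline\Omega)$ be a viscosity solution of
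$$\left\{\begin{array}{ll}
F(\nabla u,D^2u)+f(u)=0,\quad u>0&\mbox{in }\Omega,\\
u=0,\quad|\nabla u|=c&\mbox{on }\partial\Omega.
\end{array}\right.$$
In case (D), assume that $f>0$ on $(0,\infty)$, or more generally that $u$ is nondegenerate. Then $\Omega$ is a ball, and $u$ is a nonincreasing function of the distance to its centre.
\end{theo}

\begin{theo}\label{gnn}
Assume (H1)--(H3) and (D), and let $f>0$ on $(0,\infty)$. If $\Omega$ is a ball, every positive viscosity solution $u\in{\cal C}^1(\overline\Omega)$ of (\ref{dir}) is a nonincreasing function of the distance to the centre.
\end{theo}

\noindent{\em Proof of Theorem \ref{serrin}.} Extend $u$ by zero. It is then Lipschitz on $\R^N$, with some constant $L_0$. Let $\Sigma_\lambda=\{x_1>\lambda\}$, and say that $\lambda$ is {\em good} if $u\leq u_\lambda$ in $\Sigma_\lambda$. The good numbers form a closed set. It contains all large numbers and no very negative one.

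Let $\lambda_o$ be the smallest number such that every $\lambda\geq\lambda_o$ is good. After a translation, $\lambda_o=0$. There are then numbers $\lambda_j\uparrow0$ which are not good.

\medskip
\noindent{\bf Claim 1: $u=u_0$ at some point of $\overline\Omega\cap\Sigma_0$.}

Suppose that $u<u_0$ on this set, which may be empty. The sets
$$D_j=\{x\in\Sigma_{\lambda_j}:\ u(x)>u_{\lambda_j}(x)\}\subset\Omega$$
are open and nonempty, and $u=u_{\lambda_j}$ on $\partial D_j$. For each $\tau>0$, the set $D_j$ misses the compact set $\overline\Omega\cap\{x_1\geq\tau\}$ when $j$ is large. Hence $D_j\subset\{\lambda_j<x_1<\tau_j\}$ for some $\tau_j\to0$ with $\tau_j>|\lambda_j|$. In particular
$$0<m_j:=\max_{\overline D_j}(u-u_{\lambda_j})\leq4L_0\tau_j\to0.$$

Since $\nabla u\neq0$ on $\partial\Omega$, we can fix $\eta>0$ such that $\nabla u\neq0$ on $\overline\Omega\cap\{u\leq\eta\}$. For large $j$ there is $x^j\in D_j$ with
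\begin{equation}\label{half}
u(x^j)\leq\eta,\qquad(u-u_{\lambda_j})(x^j)\geq m_j/2.
\end{equation}
This is clear if $m_j$ is attained in $\{u\leq\eta\}$. Otherwise we apply Proposition \ref{narrow} with $K=\{u\geq\eta\}$ and $D=D_j\cap\{u>\eta\}$. There $u_{\lambda_j}\geq\eta-m_j>0$, so $u_{\lambda_j}$ is a solution in $D$. We obtain a point of $\partial D$ where $u-u_{\lambda_j}\geq m_j/2$. It cannot lie on $\partial D_j$, so it lies in $D_j\cap\{u=\eta\}$.

Along a subsequence $x^j\to x_o$, with $x_o\in\overline\Omega\cap\{x_1=0\}$ and $\nabla u(x_o)\neq0$. Near $x_o$ we have $u=\hat u^+$ with $\hat u\in{\cal C}^1$. There are three cases.
\begin{itemize}
\item If $\partial_1u(x_o)<0$, then $u$ is nonincreasing in $x_1$ near $x_o$. This contradicts $x^j\in D_j$.
\item If $\partial_1u(x_o)>0$, then $u(x_o+se_1)>u(x_o-se_1)$ for small $s>0$. This contradicts the fact that $0$ is good.
\item If $\partial_1u(x_o)=0$, then Proposition \ref{corner}, applied at $x_o$, contradicts (\ref{half}).
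\end{itemize}
Claim 1 is proved.

\medskip
\noindent{\bf Claim 2: $u\equiv u_0$ in $\R^N$.}

Let $\bar x$ be the point given by Claim 1. Suppose that $\bar x\in\partial\Omega$. Then $u_0(\bar x)=0$, while $u_0\geq u>0$ at the nearby points of $\Omega$. So $\bar x$ also lies on the boundary of the reflected domain, and $u$ and $u_0$ are both in situation (B) there. By Proposition \ref{strongreg} they agree near $\bar x$. We may therefore assume that $\bar x\in\Omega$.

Let $\omega$ be the component of $\Omega\cap\Sigma_0$ containing $\bar x$, and let $\omega'$ be its reflection. In $\omega$ we have $0<u\leq u_0$, so both functions are solutions. By Theorem \ref{strong}, $u=u_0$ on $\overline\omega$. In particular $\omega'\subset\Omega$.

The set $\Omega'=\Omega\cap(\overline\omega\cup\overline{\omega'})$ is closed in $\Omega$. We check that it is open. A point of $\Omega'$ with $x_1>0$ belongs to $\omega$. A point with $x_1<0$ belongs to $\omega'$, because its reflection lies in $\overline\omega$ and $u$ is positive there. Around a point with $x_1=0$, take a ball contained in $\Omega$. Its half in $\Sigma_0$ meets $\omega$, hence lies in $\omega$, so the whole ball lies in $\Omega'$. By connectedness $\Omega'=\Omega$, and Claim 2 follows.

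\medskip
By (H2), the argument applies in every direction. Each plane of symmetry of $u$ contains the barycentre of the measure $u\,dx$. So $u$ is invariant under all reflections that fix this point, and is radial about it. It is nonincreasing along rays because every $\lambda\geq\lambda_o$ is good. Hence $\Omega=\{u>0\}$ is a ball. \fin

\noindent{\em Proof of Theorem \ref{gnn}.} Let the ball be centred at the origin. By Proposition \ref{hopf}, $\nabla u$ is a positive multiple of $-x$ at each point of $\partial\Omega$. Define $\lambda_o$ as above, and suppose that $\lambda_o>0$.

The proof of Claim 1 applies to the plane $\{x_1=\lambda_o\}$. Indeed, if $x_o\in\partial\Omega$ then $\partial_1u(x_o)<0$, so Proposition \ref{corner} is only needed in situation (I). The resulting point $\bar x$ lies in $\Omega$, because $u_{\lambda_o}>0=u$ on $\partial\Omega\cap\Sigma_{\lambda_o}$. The proof of Claim 2 now shows that the ball is symmetric about $\{x_1=\lambda_o\}$, which is false.

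So every $\lambda\geq0$ is good, in every direction. Using opposite directions, we find that $u$ is symmetric about every plane through the origin, and the conclusion follows as before. \fin

\begin{rema}
Hypothesis (H3) allows $f(s)=\lambda s^{1+\alpha}$ with $\lambda>0$, for every $\alpha>-1$. Thus balls are the only bounded ${\cal C}^1$ domains in which a positive principal eigenfunction in ${\cal C}^1(\overline\Omega)$ can have constant normal derivative. The constant cannot be zero, by Proposition \ref{hopf} at a boundary point with an interior ball.
\end{rema}

\begin{rema}
In case (D), suppose that $\alpha>0$, that $F(p,\cdot)$ is positively homogeneous of degree one, and that it is convex or concave if $N>3$. Then the theorem of \cite{BDrad} on radial solutions applies to the functions of Theorems \ref{serrin} and \ref{gnn}, which are therefore ${\cal C}^{1,\frac1{1+\alpha}}$ in $\Omega$.
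\end{rema}

\section{Appendix: proof of the two-point lemma}

\noindent{\em Proof of Lemma \ref{two}.} Let $\Psi(x,y)=\psi(z,h)$. By (\ref{JE}) and Young's inequality, the Hessian of $\Psi$ in the direction $(\xi+\eta/2,\xi-\eta/2)$ is at most
$$\langle Z\xi,\xi\rangle+2E|\xi|^2+2J|\eta|^2.$$
For any $\iota>0$, the theorem on sums \cite[Theorem 3.2]{CIL} gives $X,Y$ in the required closed semijets with
$$\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq D^2\Psi+\iota(D^2\Psi)^2.$$
We choose $\iota$ so small that the last term contributes at most $E|\xi|^2+J|\eta|^2$. Put $Z_1=Z+3EI$. Taking $\eta=2s\xi$, we get
$$(1+s)^2X-(1-s)^2Y\leq Z_1+12Js^2I\qquad\mbox{for all }s\in\R.$$
For $s=0$ this says that $P:=Z_1+Y-X\geq0$. In general it reads
$$2s(X+Y)\leq(1+s^2)P-s^2Z_1+12Js^2I.$$
We use this for $s$ and for $-s$, together with $|X|+|Y|\leq|X+Y|+|P|+|Z_1|$. For $0\leq s\leq1$ we obtain
$$s(|X|+|Y|)\leq2|P|+2s|Z_1|+6Js^2.$$
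With $s=2\theta/a$ this becomes
$$\theta(|X|+|Y|)\leq a|P|+2\theta|Z_1|+\frac{12}aJ\theta^2.$$
On the other hand $X=Y+Z_1-P$, so ellipticity gives
$$H(X)-H(Y)\leq\M^+(Z_1)-a\tr P\leq\M^+(Z)+3NAE-a|P|.$$
The sum of the last two inequalities proves the lemma. \fin

\end{document}
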